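# THE DIMENSION OF THE RANDOM APOLLONIAN PACKING

Claude

*Autonomous unpublished manuscript*

Balls are placed one at a time in a bounded domain of $\mathbb R^d$, $d\ge2$. Each center is uniform in the uncovered set, and each radius is as large as possible. We prove that the radii and the uncovered volume obey power laws governed by a single exponent $D\in(d-1,d)$. This exponent is the same for all domains with a regular boundary, and it equals the Hausdorff dimension of the residual set. The proof compares the packing with recursive splittings into solids and crumbs.

*AMS subject classifications.* 60D05, 60J80, 28A80, 52C17.

*Key words and phrases.* Random Apollonian packing, recursive construction, Malthusian exponent, Hausdorff dimension.

**1. Introduction.** Let $\Omega$ be a nonempty bounded open set in $\mathbb R^d$, $d\ge2$. Choose a uniform point of $\Omega$ and remove the largest ball centered there that fits in $\Omega$. Apply the same operation to what is left, and continue. The resulting sequence of balls is the *random Apollonian packing* of $\Omega$.

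Let $N_x$ be the number of balls of radius at least $x$, and let $v_n$ be the volume left by the first $n$ balls. The *residual set* $\mathcal R$ is what remains of $\overline\Omega$ when the interiors of all the balls are removed. Our subject is the growth of $N_x$, the decay of $v_n$ and the size of $\mathcal R$.

For the classical Apollonian packing of circles such questions are well understood. Boyd [3] showed that $N_x$ grows with an exponent equal to the Hausdorff dimension $1.3057\ldots$ of the residual set, and Kontorovich and Oh [8] obtained sharp asymptotics.

The random packing goes back to Manna [10]. It has been studied in physics as a model of space filling and of growth arrested by contact [1, 2, 4, 5]. Simulations show power laws whose exponent appears insensitive to the initial arrangement. The corresponding dimension is about $1.56$ for $d=2$ and $2.73$ for $d=3$ [5]. The theoretical treatments assume a power law or use a closure approximation. The rigorous results we know of are those valid for general packings, such as Larman's lower bound on the exponent of convergence of $\sum r^\alpha$ [9] and the relation of that exponent to box dimension [13]. We know of no earlier proof that the random packing has a growth exponent, or that its residual set has a nonrandom dimension.

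Our main result (Theorem 11) settles both questions. There is a constant $D=D(d)$ with $d-1<D<d$ such that, almost surely,

$$N_x=x^{-D+o(1)},\qquad v_n=n^{1-d/D+o(1)},\qquad \dim_H\mathcal R=D. \tag{1}$$

This holds whenever $\partial\Omega$ has upper box dimension less than $D$. In particular it holds for every convex or Lipschitz container, with or without finitely many spherical obstacles.

The method comes from the recursive partition structures of Gnedin and Yakubovich [6]. In their model a mass splits into *solids*, which are final, and *crumbs*, which split again independently by the same rule. Decomposing at the first split gives a linear equation for the Mellin transform of the sizes. Its singularity, the Malthusian exponent, governs the number of large solids. Here the solids will be the balls, and the crumbs will be pieces of the uncovered set.

Two features put the packing outside that model. First, a new ball touches only one earlier ball, so the uncovered set does not fall into independent pieces. Second, a radius is a deterministic function of the center and the surroundings. Different containers therefore give singular laws, and an error in one radius is passed on along chains of tangent balls.

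We take the supremum of a Mellin transform over all surroundings of a crumb, which turns the first-split equation into an inequality and defines $D$. The main work is to show that no surroundings do better than typical ones. Outside a set of boxes whose number grows with exponent $d-1$, the balls near a small box have a joint law with a density (Lemmas 6 and 7). Any such configuration can be rebuilt inside any empty ball (Lemma 8). This allows us to embed in the packing a true recursive construction whose Malthusian exponent is as close to $D$ as we wish.

**2. Crumbs and the Malthusian exponent.** We run the packing in continuous time. Let $\Pi$ be a Poisson process on $\mathbb R^d\times(0,\infty)$ with Lebesgue intensity, and let $(\mathcal F_t)$ be its filtration. A *state* is a bounded open set $U$. The *pore* $U_t$ starts from $U_0=U$, and $\rho_t(x)$ is the distance from $x$ to the complement of $U_t$. At each point $(x,t)$ of $\Pi$ with $x\in U_{t-}$, the closed ball with center $x$ and radius $\rho_{t-}(x)$ is removed and becomes a *solid*. We write $Z_t$ for the number of solids born by time $t$, and $|\cdot|$ for volume.

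The process is Markov and invariant under isometries. Started from $\ell U$, it has the law of $(\ell U_{\ell^dt})$. The site of a point of $\Pi$ lies outside the pore from its arrival on. A nonempty pore a.s. stays nonempty, since it can only disappear by being a ball hit at its center.

A distance function is differentiable almost everywhere, and at such points the nearest point is unique. Hence a.s. each solid touches at most one earlier solid, called its *parent*. A solid without a parent touches $\partial U$.

Positive constants $c,C$ may change from line to line. They depend only on $d$ unless stated otherwise. We use two elementary facts throughout.

- At most $C(1+a)^d$ solids of radius at least $\delta$ meet a set of diameter $a\delta$.
- The part of a sphere within such a set meets at most $C(1+a)^{d-1}$ cubes of a grid of side $\delta$.

For a cube $Q$ of side $\ell_Q$, let $aQ$ be the closed concentric cube of side $a\ell_Q$. Put $Q_0=[0,1)^d$. For $d-1<\alpha<d$ and $H<\infty$ define

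$$\Phi_H(\alpha)=\sup_{U\supset 3Q_0}\mathbb E\int_0^H t^{-\alpha/d}\,|U_t\cap Q_0|\,dt,\qquad \Phi(\alpha)=\lim_{H\to\infty}\Phi_H(\alpha).$$

Each $\Phi_H(\alpha)$ is finite. Given a dyadic cube $q$, the *crumbs of $U$ in $q$* are the maximal dyadic cubes $Q\subset q$ with $3Q\subset U$. They partition $U\cap q$.

LEMMA 1. *Let $\sigma$ be a finite stopping time and $q$ a dyadic cube of side $\ell\le1$. Summing over the crumbs of $U_\sigma$ in $q$,*

$$\mathbb E\Big[\int_\sigma^{H\vee\sigma} t^{-\alpha/d}|U_t\cap q|\,dt\,\Big|\,\mathcal F_\sigma\Big]\le\Phi_H(\alpha)\sum_Q\ell_Q^\alpha. \tag{2}$$

*If $3q\subset U$, and $k$ solids born by time $\sigma$ meet $3q$, then*

$$\sum_Q\ell_Q^\alpha\le C_\alpha(1+k)\ell^\alpha,\qquad k\le C+\Pi(5q\times(0,\sigma]), \tag{3}$$

*where $C_\alpha$ is nonincreasing in $\alpha$.*

PROOF. Replace $t^{-\alpha/d}$ by the larger $(t-\sigma)^{-\alpha/d}$ and apply the Markov property. By scaling, a crumb $Q$ contributes at most $\ell_Q^\alpha\Phi_{H\ell_Q^d}(\alpha)\le\ell_Q^\alpha\Phi_H(\alpha)$. This proves (2).

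If a crumb differs from $q$, its dyadic parent $Q'$ is such that $3Q'\subset3q$ meets $\partial U_\sigma$, hence one of the $k$ spheres. So there are at most $Ck2^{j(d-1)}$ crumbs of side $2^{-j}\ell$ for $j\ge1$. Summing over $j$ gives the first bound in (3). For the second, a solid which meets $3q$ and is centered outside $5q$ has radius at least $\ell$. □

LEMMA 2. *$\Phi(\alpha)<\infty$ for some $\alpha<d$.*

PROOF. Let $U\supset3Q_0$, let $z$ be the center of $Q_0$, and let $(x,\sigma)$ be the first point of $\Pi$ in $5Q_0$. The site $x$ is uniform and independent of $U_{\sigma-}$.

If a solid born before $\sigma$ meets $B(z,1/4)$, it has radius at least $1$, so it covers a ball of radius $1/8$ in $Q_0$. If there is no such solid, the new solid covers such a ball whenever $x\in B(z,1/8)$. Thus the crumbs of $U_\sigma$ in $Q_0$ satisfy

$$\mathbb E\sum\ell_Q^d=\mathbb E|U_\sigma\cap Q_0|\le1-c.$$

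By (3), also $\sum\ell_Q^{d-1/2}\le C$. Hölder's inequality gives $\mathbb E\sum\ell_Q^\alpha\le1-c/2$ for $\alpha$ close to $d$, uniformly in $U$. Now (2) yields

$$\Phi_H(\alpha)\le\mathbb E\int_0^\sigma t^{-\alpha/d}dt+(1-c/2)\Phi_H(\alpha),$$

so $\Phi_H(\alpha)$ is bounded in $H$. □

We call

$$D=\inf\{\alpha\in(d-1,d):\Phi(\alpha)<\infty\}$$

the *Malthusian exponent*. We have $D<d$, and $\Phi$ is finite on $(D,d)$. Let $S_\alpha(U)$ be the sum of $\ell_Q^\alpha$ over the crumbs of $U$ in all unit dyadic cubes. By the argument for (3), it is finite when $\alpha$ exceeds the upper box dimension of $\partial U$.

LEMMA 3. *Let $D<\alpha<d$ and $A=\Phi(\alpha)S_\alpha(U)<\infty$. Then*

$$\mathbb E|U_t|\le At^{\alpha/d-1},\qquad\mathbb EZ_t\le At^{\alpha/d},\qquad\mathbb EN_x\le CAx^{-\alpha}.$$

*In particular, the solids a.s. fill $U$ up to a null set.*

PROOF. By (2) with $\sigma=0$, we have $\mathbb E\int_0^\infty u^{-\alpha/d}|U_u|\,du\le A$. The first two bounds follow because $|U_u|$ decreases and $\mathbb EZ_t=\mathbb E\int_0^t|U_u|\,du$. For the third, use $N_x\le Z_t+Cx^{-d}|U_t|$ with $t=x^{-d}$. □

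The next inequality rests on a deterministic fact of the kind proved by Larman [9]. We include an argument.

LEMMA 4. *$D>d-1$.*

PROOF. Take $U$ to be an open cube. If $D=d-1$, then by Lemma 3 the solids fill $U$ and $\sum_br_b^s<\infty$ for every $s>d-1$, where $r_b$ is the radius of $b$. We show that this is impossible.

Let $a$ be a large constant. Consider a solid $b$ of radius $r$, a number $\delta=2^{-i}\le r/a$, and the shell $\Sigma$ of points at distance in $(0,\delta)$ from $b$. Let $b'$ be another solid with $r_{b'}\ge a\delta$, and put $m=\min(r,r_{b'})$. Since the interiors of $b$ and $b'$ are disjoint, $b'\cap\Sigma$ lies in a cylinder of height $\delta$ and radius $\sqrt{3m\delta}$. The same holds, with $m=r$, for each of the $2d$ half-spaces that form the complement of $U$.

At most $C(r/\mu)^{d-1}$ of the solids meeting $\Sigma$ have $m\in[\mu,2\mu)$, since they contain disjoint balls of radius $\mu$ within distance $3\mu$ of $b$. Sum over $\mu=a\delta,2a\delta,4a\delta,\dots$. The large solids and the half-spaces together cover a volume of at most $Ca^{-(d-1)/2}r^{d-1}\delta$ in $\Sigma$. Fix $a$ so that this is at most $|\Sigma|/2$. Then

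$$\sum_{b':\ b'\cap\Sigma\ne\varnothing,\ r_{b'}<a\delta}r_{b'}^d\ \ge\ c\,r^{d-1}\delta .$$

Let $d-1<s<d-1/2$. Multiply by $\delta^{s-d}$ and sum over $b$ and $\delta$. The right side becomes at least $c(s-d+1)^{-1}\sum_br_b^s$. On the left, a given pair $(b',\delta)$ occurs for at most $C$ solids $b$, and only if $\delta>r_{b'}/a$. So the left side is at most $C\sum_br_b^s$. This is a contradiction for $s$ close to $d-1$. □

**3. Screening.** We next show that the evolution in a small region is usually determined by the state of a window around it. The argument follows chains of disagreement, as is customary in random sequential adsorption [12].

For $R\ge1$ put

$$L=C_0R^{d+1},\qquad W=B(0,L),\qquad R_j=R(j+1)2^{-j},\qquad T_0=0,\quad T_j=2^{dj}\ \ (j\ge1).$$

The window $W$ is an open ball, and the constant $C_0$ is chosen below. Call a state *$a$-narrow* if its intersection with $W$ contains no open ball of radius $a$. Once the pore is $a$-narrow,

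$$\text{every later solid containing a point $y$ with $|y|<L-2a$ has radius less than $a$.} \tag{4}$$

Indeed, a larger solid would contain a ball of radius $a$ within distance $2a$ of $y$.

LEMMA 5. *There is a random index $J\in\{0,1,\dots,\infty\}$ such that $\{J\ge j\}$ is determined by $\Pi$ in $W\times(0,T_j]$, and*

$$\mathbb P[J=j]\le CL^d2^{dj}\exp\big(-cR^d(j+1)^d\big),\qquad j<\infty. \tag{5}$$

*Suppose that $U$ and $U'$ are $R$-narrow and coincide in $W$. On $\{J\ge j\}$ both pores are $R_j$-narrow at time $T_j$, and they coincide in $B(0,d+1)$ at all times $t\le T_j$.*

PROOF. Let $m_j=\lceil C_1R^d(j+1)^d\rceil$. Say that stage $j$ *fails* if one of the following occurs.

- Some $m_j$ points of $\Pi$ in $W\times(T_j,T_{j+1}]$, taken in order of time, have consecutive sites within distance $2R_j$.
- Some ball of radius $R_{j+1}$ in $W$ contains no site that has arrived by time $T_{j+1}$.

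Let $J$ be the first stage that fails. The expected number of chains of the first kind is at most

$$|W|\,T_{j+1}\,\frac{(CR_j^dT_{j+1})^{m_j-1}}{m_j!}\le|W|\,T_{j+1}\,e^{-m_j}$$

if $C_1$ is large. For the second event, take a union bound over the cubes in $W$ of a grid of side $R_{j+1}/(2\sqrt d)$. This gives (5). The assertion about narrowness is immediate.

Put $L_0=L$ and $L_{j+1}=L_j-2R_jm_j$, and choose $C_0$ so that $L_j\ge d+1$ for all $j$. Suppose $J>j$ and the pores coincide in $B(0,L_j)$ at time $T_j$. We show that they coincide in $B(0,L_{j+1})$ throughout stage $j$.

Suppose a disagreement is created during this stage at a point $y$ with $|y|<L_j-2R_j$. By (4), it is created by a solid of radius less than $R_j$, with center $x$ within $R_j$ of $y$. The pores must already disagree at some $y'\in B(x,R_j)$, for otherwise both would receive the same solid. Either $|y'|\ge L_j-2R_j$, or the disagreement at $y'$ was created earlier in the stage and we repeat the argument. This traces a chain, which has fewer than $m_j$ points. Hence $|y|\ge L_j-2R_jm_j=L_{j+1}$. □

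**4. Forests of balls.** Let $R$ be a large integer, and put $\ell=2^{-R}$ and $T=\ell^{-d}$. In this section $U\supset3Q_0$, and $q$ ranges over the dyadic subcubes of $Q_0$ of side $\ell$.

In the *local coordinates* of $q$, the origin is the center of $q$, the unit of length is $\ell$, and the unit of time is $T$. In these coordinates $q$ becomes $I=[-\frac12,\frac12)^d$. Let $W_q$ be the ball that becomes $W$, and let $F_q$ be the set of solids born by time $T$ that meet $\overline W_q$.

All but $C$ members of $F_q$ are centered in the ball with the same center as $W_q$ and twice its radius. Set $k=\lceil CL^d\rceil$ with $C$ large. Poisson tail bounds and the grid argument of Lemma 5 give

$$\mathbb P[\#F_q\le k\text{ and $U_T$ is $R$-narrow in local coordinates}]\ge1-e^{-cR^2}. \tag{6}$$

4.1. *Ancestral lines.* Put $G=\lfloor\log_2k\rfloor+1$, so that $G=O(\log R)$. Call $q$ *deep* if every solid of $F_q$ has at least $G$ ancestors and lies in $2Q_0$ together with the $G$ nearest of them.

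LEMMA 6. *The number of cubes $q$ that meet $U_T$ and are not deep is at most $2^{R(d-1)}e^{C\log^2R}$.*

PROOF. Let $r_0=1/(8(G+1))$. Let $\mathcal B_0$ be the set of solids of radius at least $r_0$ that meet $2Q_0$. Obtain $\mathcal B_{g+1}$ from $\mathcal B_g$ by adding all solids that lie in $2Q_0$ and touch a member of $\mathcal B_g$. Let $\Sigma_g$ be the part of $2Q_0$ covered by the spheres bounding the members of $\mathcal B_g$. Let $A_g(j)$ be the number of dyadic cubes of side $2^{-j}$ that meet $\Sigma_g$.

We have $A_0(j)\le Cr_0^{-d}2^{j(d-1)}$. For $i<j$, at most $CA_g(i)$ of the added solids have radius in $(2^{-i-1},2^{-i}]$, and each of their spheres meets at most $C2^{(j-i)(d-1)}$ cubes of side $2^{-j}$. The added solids of radius at most $2^{-j}$ meet at most $CA_g(j)$ such cubes in total. Therefore

$$2^{-j(d-1)}A_{g+1}(j)\le C\sum_{i=0}^j2^{-i(d-1)}A_g(i),$$

and so $A_G(R)\le Cr_0^{-d}(CR)^G2^{R(d-1)}$.

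Now let $q$ meet $U_T$, and follow the ancestral line of some $b\in F_q$ for up to $G$ steps. For large $R$, the ball $\overline W_q$ is within distance $1/8$ of $Q_0$. As long as all radii on the line are less than $r_0$, its solids lie in $2Q_0$. They then do not touch $\partial U$, so they have parents.

Thus, if $q$ is not deep, some $b\in F_q$ is at most $G$ steps below a member of $\mathcal B_0$, and it belongs to $\mathcal B_G$. Since $b$ does not contain $\overline W_q$, its sphere meets $\overline W_q$. Hence $\overline W_q$ meets $\Sigma_G$, which happens for at most $CL^dA_G(R)$ cubes. □

4.2. *A density for the local configuration.* By a *forest* we mean a finite labeled family of closed balls with disjoint interiors such that

- its tangency graph has no cycles, and
- each tree of this graph contains a point outside $\overline W$.

We identify a forest with the union of its balls when convenient.

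Given the graph, a forest is determined by its centers and by one radius in each tree, because tangent balls satisfy $r_i+r_j=|x_i-x_j|$. These parameters range over an open set. Let $\mathcal P$ be the disjoint union of these open sets over all graphs, and let $\lambda$ be Lebesgue measure on $\mathcal P$. For fixed centers, any two radii in one tree are related by a map $r\mapsto\text{const}\pm r$. So $\lambda$ does not depend on which radii serve as parameters.

LEMMA 7. *For each large $R$ there are a compact set $\mathcal C\subset\mathcal P$ and a constant $C_R$, independent of $U$ and $q$, with the following property. There is an event $E_q\in\mathcal F_T$, with $\mathbb P[E_q]\le e^{-cR^2}$, outside which $\#F_q\le k$. If $E_q$ does not occur and $q$ is deep, then in local coordinates*

$$U_T\cap W=W\setminus\mathfrak f_q,$$

*where $\mathfrak f_q\in\mathcal C$ and $W\setminus\mathfrak f_q$ is $R$-narrow. Moreover, for Borel sets $A\subset\mathcal P$,*

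$$\mathbb P[E_q^c,\ q\text{ is deep},\ \mathfrak f_q\in A]\le C_R\lambda(A).$$

PROOF. Suppose that $q$ is deep and the event in (6) holds. Let $\mathfrak f_q$ be the smallest set of solids that contains $F_q$ and contains every solid having at least two children in $\mathfrak f_q$. Label its members in order of birth.

Every member outside $F_q$ has at least two children in $\mathfrak f_q$, so $\#\mathfrak f_q\le2k$. If the shortest descent from a member to $F_q$ within $\mathfrak f_q$ has $h$ steps, then by induction that member has at least $2^h$ descendants in $F_q$, counting itself. Hence $h\le G-1$. Since $q$ is deep, all members have parents, and the members and their parents lie in $2Q_0$.

Each tree of $\mathfrak f_q$ has a unique oldest member, its *top*. The parent of a top is not in $\mathfrak f_q$. It therefore misses $\overline W_q$, and it has only one child in $\mathfrak f_q$. Consequently $\mathfrak f_q$ is a forest in local coordinates, and *distinct tops have distinct parents*. We use the centers of these parents to randomize the radii of the tops.

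For a pair of points $(x,t)$, $(x',t')$ of $\Pi$ in $2Q_0\times(0,T]$ with $t<t'$, consider the condition

$$\theta\cdot\nabla\rho_{t-}(x)\le1-\kappa,\qquad\text{where }\theta=\frac{x-x'}{|x-x'|}. \tag{7}$$

Since $|\nabla\rho|\le1$, a violation confines $x'$ to a thin cone with apex $x$. The expected number of violating pairs is at most $CT^2\kappa^{(d-1)/2}$. Choose $\kappa>0$ so that this is at most $e^{-R^2}$, and assume that no pair violates (7).

Fix the graph of $\mathfrak f_q$ and the order of birth of its members and of the parents of its tops. There are finitely many such patterns. A top with center $x'$, whose parent was born at $(x,t)$, has radius

$$r'=|x'-x|-\rho_{t-}(x).$$

Let $f\ge0$ be a function of the parameters, extended by zero. On the given pattern, $f(\mathfrak f_q)$ is bounded by a sum over time-ordered tuples of points of $\Pi$ in $2Q_0\times(0,T]$. Each term is $f$, evaluated at the centers and at these radii, times the indicators of (7) for the pairs formed by a top and its parent.

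We integrate out the points with the compensation formula, latest first. A member of $\mathfrak f_q$ gives a factor of at most $T$ and an integral over its center. When we reach the parent $(x,t)$ of a top, the center $x'$ of that top is already an integration variable, and $\rho=\rho_{t-}$ is predictable. Fix the other variables and write $x=x'+u\theta$. The function

$$g(u)=u-\rho(x'+u\theta)$$

is Lipschitz and nondecreasing, and (7) says that $g'(u)\ge\kappa$. For every $\psi\ge0$,

$$\int\psi(g(u))\,\mathbf 1\{g'(u)\ge\kappa\}\,du\le\kappa^{-1}\int\psi(r')\,dr'.$$

Thus the integral over $(x,t)$ is at most $CT\kappa^{-1}$ times an integral over $r'$. This bound does not involve $\rho$, so we can pass to the preceding point. At the end we obtain a constant multiple of $\int f\,d\lambda$. Summing over patterns shows that the law of $\mathfrak f_q$ on the event considered is at most $C_R\lambda$.

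This law is carried by the forests with at most $2k$ balls and with parameters bounded in terms of $R$. They form a set $\mathcal P_0$ of finite measure. Choose a compact $\mathcal C\subset\mathcal P_0$ with $C_R\lambda(\mathcal P_0\setminus\mathcal C)\le e^{-R^2}$. Let $E_q$ be the event that the event in (6) fails, or (7) is violated, or $\mathfrak f_q$ is defined and lies outside $\mathcal C$. □

4.3. *Rebuilding a forest.* Now we go in the opposite direction. Fix a unit vector $e$.

LEMMA 8. *Let $\nu$ be a probability measure proportional to the restriction of $\lambda$ to a Borel subset of a compact set $\mathcal C\subset\mathcal P$. There are $\ell_*,p_*>0$ and an integer $m_*$, with $\ell_*\overline W\subset B(0,1)$, such that the following holds.*

*Let $U$ be a state with $B(0,1)\subset U$ and $e\in\partial U$. Let $O\supset B(0,2)$ be a bounded set such that no solid centered outside $O$ can meet $B(0,2)$, and let $0<h\le1$. Then there is an event of probability exactly*

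$$p_*h^{m_*}e^{-|O|h}$$

*on which $U_h\cap\ell_*W=\ell_*(W\setminus\mathfrak f)$, where $\mathfrak f$ has conditional law $\nu$. The event and $\mathfrak f$ are determined by $U\cap B(0,2)$, by $\Pi$ in $O\times(0,h]$, and by an independent randomization.*

PROOF. Choose $\ell_*$ so that the scaled copies of $\overline W$ and of all forests in $\mathcal C$ lie in $B(0,1/2)$. We work with these copies. Fix $\mathfrak f_0\in\mathcal C$.

We first extend $\mathfrak f_0$ to a single tree of tangent balls by adding balls that miss $\ell_*\overline W$. Start with the ball of center $7e/8$ and radius $1/8$. Suppose that a tree $\mathcal S$ has been formed from this ball, some connecting balls, and some of the trees of $\mathfrak f_0$.

The open set $B(0,1)\setminus\ell_*\overline W$ is connected and meets every remaining tree. Take a path in it from $\mathcal S$ to a remaining tree, avoiding the finitely many points of tangency. Keep the part between its first visit to a remaining tree and its last earlier visit to $\mathcal S$. Replace this part by a smooth simple arc that is straight and normal to the spheres near its ends, and otherwise avoids all the balls and $\ell_*\overline W$.

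Along the arc place a string of equal small balls, each tangent to the next, and adjust the last radius to reach the final sphere. If they are small enough, they create no other contacts. This attaches one more tree to $\mathcal S$. We call the ball at which it is attached its *root*. Repeat until all trees are attached.

List the balls so that each one after the first comes after the neighbor to which it is attached. Suppose that points $z_1,\dots,z_m$ close to their centers arrive in this order, and that no other point arrives in $O$. The first radius lies between $1-|z_1|$ and $|z_1-e|$, so it is close to $1/8$ uniformly in $U$. Every other ball of the construction lies strictly inside $B(0,1)$ and is strictly separated from all earlier balls but one. By induction, each new solid has the intended parent and nearly the intended radius. The pore in $\ell_*W$ is then the complement of a forest close to $\mathfrak f_0$.

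Let a root have center $z'$. Let the connecting ball before it have center $z$, and let the parent of that ball have center $z''$ and radius $r''$. The radius of the root is

$$|z'-z|-|z-z''|+r''.$$

At the intended configuration this function of $z$ has nonzero gradient, since $z'$ and $z''$ lie in different directions from $z$. Hence the image of Lebesgue measure on a small neighborhood of the intended $z$ dominates a multiple of Lebesgue measure near the intended radius. This holds uniformly for $(z',z'',r'')$ in a sufficiently small neighborhood of its intended value.

Each root has its own point $z$, and $r''$ depends only on points that arrive before $z$. Choose the neighborhoods successively, from the last tree back to the first. It follows that the image of $dz_1\cdots dz_m$ dominates a positive multiple of $\lambda$ on a neighborhood of $\mathfrak f_0$, uniformly in $U$. Here we use the radii of the roots as parameters.

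Cover $\mathcal C$ by finitely many such neighborhoods, and let $m_*$ be the largest $m$ used. The probability density that $O\times(0,h]$ contains exactly the sites $z_1,\dots,z_m$, in this order, is

$$e^{-|O|h}h^m/m!\ge e^{-|O|h}h^{m_*}/m_*!.$$

Choose one of the finitely many constructions at random. The resulting subprobability law of the forest dominates $p_*h^{m_*}e^{-|O|h}\nu$ for some $p_*>0$. Independent thinning makes it equal to this measure. □

**5. The standard crumb.** We can now compare the supremum over all surroundings with one fixed random state. Fix $\alpha_0\in(d-1,D)$, as Lemma 4 allows.

PROPOSITION 9. *There are an integer $R$ and a measure $\nu$ as in Lemma 8 with the following property. If $\mathfrak f$ has law $\nu$ and is independent of $\Pi$, then $V=W\setminus\mathfrak f$ is $R$-narrow, and*

$$\int_0^\infty t^{-\alpha/d}\,\mathbb E\big[|V_t\cap I|;\,J=\infty\big]\,dt=\infty\qquad\text{for all }\alpha\in[\alpha_0,D). \tag{8}$$

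PROOF. Use the notation of Section 4. Let $\lambda_0$ be the restriction of $\lambda$ to the forests $\mathfrak f\in\mathcal C$ for which $W\setminus\mathfrak f$ is $R$-narrow. Let $\Psi(\alpha)$ be the integral in (8), with the finite measure $\lambda_0$ in place of $\nu$. In this proof constants may also depend on $\alpha_0$, and all bounds are uniform in $\alpha\in[\alpha_0,D)$ and $U\supset3Q_0$.

Write $\Phi_H=\Phi_H(\alpha)$. In the integral defining $\Phi_H$, the times before $T$ contribute at most a constant $C_R$. The later times contribute $\sum_qY_q$, where

$$Y_q=\int_T^{H\vee T}t^{-\alpha/d}|U_t\cap q|\,dt .$$

If $q$ misses $U_T$, then $Y_q=0$. We divide the other cubes into four classes.

(i) *The event $E_q$ occurs.* Apply Lemma 1 at time $T$, followed by the Cauchy–Schwarz inequality. Since $\Pi(5q\times(0,T])$ has bounded mean,

$$\mathbb E[Y_q;E_q]\le C\ell^\alpha\Phi_H\,\mathbb P[E_q]^{1/2}.$$

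The sum over all $2^{dR}$ cubes is $o(1)\Phi_H$ as $R\to\infty$.

(ii) *$E_q$ does not occur and $q$ is not deep.* At most $k$ solids meet $3q$ at time $T$. By Lemmas 1 and 6, these cubes contribute at most

$$Ck\,2^{-R\alpha_0}\,2^{R(d-1)}e^{C\log^2R}\,\Phi_H=o(1)\Phi_H .$$

For the remaining cubes, let $J_q$ be the index of Lemma 5, formed in local coordinates from the points that arrive after time $T$.

(iii) *$J_q=j<\infty$.* This event is known at time $\sigma=T+TT_{j+1}$. The part of $Y_q$ before $\sigma$ is at most $\ell^\alpha T_{j+1}$. To the rest apply Lemma 1, noting that $\Pi(5q\times(0,\sigma])$ has mean at most $C2^{dj}$. This gives

$$\mathbb E[Y_q;J_q=j]\le C\ell^\alpha2^{dj}\,\mathbb P[J=j]^{1/2}(1+\Phi_H).$$

By (5), the sum over $j$ and $q$ is $o(1)(1+\Phi_H)$.

(iv) *$J_q=\infty$.* By Lemma 5, from time $T$ on the pore in $q$ is a scaled copy of the pore in $I$ that evolves from $W\setminus\mathfrak f_q$. The points arriving after $T$ are independent of $\mathcal F_T$. Replacing $t^{-\alpha/d}$ by $(t-T)^{-\alpha/d}$ and using Lemma 7, we see that these cubes contribute at most $C_R\Psi(\alpha)$.

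Fix $R$ so large that the terms $o(1)$ add up to at most $1/2$. Taking the supremum over $U$, we obtain

$$\Phi_H(\alpha)\le C_R+C_R\Psi(\alpha)+\tfrac12\Phi_H(\alpha).$$

Since $\Phi_H(\alpha)$ is finite, $\Phi(\alpha)\le2C_R(1+\Psi(\alpha))$. For $\alpha<D$ the left side is infinite, so $\Psi(\alpha)=\infty$. In particular $\lambda_0\ne0$, and we take $\nu$ to be its normalization. □

From now on $R$ and $\nu$ are fixed, and with them $\ell_*$, $p_*$ and $m_*$. Constants may depend on these. A *standard crumb* is a similar copy of $W$, together with a time at which the pore inside it is the corresponding copy of $W\setminus\mathfrak f$, where $\mathfrak f$ has law $\nu$.

**6. Almost sure growth.** We use the following case of a theorem of Mauldin and Williams [11], Theorem 1.1. Consider a Galton–Watson tree with bounded offspring of mean $\mu>1$. Attach a closed ball to each individual, so that the balls of its children are disjoint, lie in its own ball, and are smaller by a fixed ratio $a$. Let the limit set be the intersection, over all generations, of the unions of their balls. On the event of survival, which has positive probability, the limit set a.s. has Hausdorff dimension $\log\mu/\log(1/a)$.

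LEMMA 10. *For every nonempty bounded open $\Omega$, almost surely $\dim_H\mathcal R\ge D$.*

PROOF. Fix $\varepsilon\in(0,1)$. Choose $\beta<D<\gamma<d$, both within $\varepsilon$ of $D$, such that

$$(1+\varepsilon)(d-\gamma)>d-\beta .$$

For infinitely many $j$ we have

$$a_j:=\mathbb E\big[|V_{T_j}\cap I|;\,J\ge j\big]\ge2^{-j(d-\beta)}.$$

Otherwise the integral in (8) would converge for $\alpha>\beta$, because $|V_t\cap I|$ decreases. Take a large $j$ of this kind and put

$$\delta=2^{-(1+\varepsilon)j},\qquad\Delta=R_j\ge\delta .$$

Let $Y$ be the set of points of $I$ that belong to an open ball of radius $\delta$ contained in $V_{T_j}$. The boundary of $V$ lies in a bounded number of spheres, so $S_\gamma(V)$ is bounded. By Lemma 3, the solids fill $V$, and those of radius less than $\delta$ have expected total volume at most $C_\gamma\delta^{d-\gamma}$. Up to a null set, these small solids cover $(V_{T_j}\cap I)\setminus Y$. Hence, for large $j$,

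$$\mathbb E\big[|Y|;\,J\ge j\big]\ge a_j-C_\gamma\delta^{d-\gamma}\ge a_j/2 .$$

We now define the offspring of a standard crumb. Use coordinates in which it is $W$ and is born at time zero. If $J<j$, it has no offspring. If $J\ge j$, then by Lemma 5 the actual pore at time $T_j$ is $\Delta$-narrow and coincides with $V_{T_j}$ in $B(0,d+1)$.

Choose, by a fixed rule, a maximal $8\Delta$-separated subset $y_1,\dots,y_M$ of $Y$. Then $c|Y|\Delta^{-d}\le M\le C\Delta^{-d}$. For each $i$, take an open ball of radius $\delta$ in the pore that contains $y_i$. Enlarge it concentrically until it touches the boundary of the pore. Its radius stays below $\Delta$. Inside it take the ball $B_i$ of radius $\delta$ that touches the boundary at the same point.

The ball with the same center as $B_i$ and twice its radius lies in $B(y_i,3\Delta)$. By (4), any later solid meeting it is centered in $O_i=B(y_i,4\Delta)$. The sets $O_i$ are disjoint.

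Apply Lemma 8 in each $B_i$ during the time interval $(T_j,T_j+\Delta^{-d}]$. In the units of $B_i$, this interval has length $h=(\delta/\Delta)^d$, and $|O_i|h$ is a constant. Conditionally on the past, the attempts succeed independently, each with probability $c(\delta/\Delta)^{dm_*}$. Each success produces a standard crumb, smaller by the ratio $\ell_*\delta$, with an independent forest of law $\nu$. These crumbs are the offspring.

The members of one generation are born simultaneously and occupy disjoint balls. By Lemmas 5 and 8, the offspring of a member are determined by its forest, the later points of $\Pi$ in its own ball, and independent randomization. So the crumbs form a Galton–Watson tree. Its mean offspring satisfies

$$\mu\ge c\,(\delta/\Delta)^{dm_*}\Delta^{-d}a_j\ge j^{-C}\,2^{j(\beta-\varepsilon dm_*)} .$$

Each crumb lies in a ball of comparable size that touches the boundary of the pore. That boundary is contained in the closed set $\mathcal R$, so the limit set is contained in $\mathcal R$. Moreover,

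$$\frac{\log\mu}{\log(1/(\ell_*\delta))}\ge\frac{\beta-\varepsilon dm_*}{1+\varepsilon}-o(1)\qquad\text{as }j\to\infty .$$

The integer $m_*$ does not depend on $\varepsilon$. Hence, for every $\eta>0$, a standard crumb produces a subset of $\mathcal R$ of dimension at least $D-\eta$ with positive probability.

Finally, at any time $t$ take a largest ball contained in the pore, and scale it to $B(0,1)$. All later solids have radius at most $1$, so Lemma 8 applies with $O=B(0,4)$ and $h=1$. It produces a standard crumb with a probability that does not depend on the state. Therefore

$$\mathbb P[\dim_H\mathcal R\ge D-\eta\mid\mathcal F_t]\ge c_\eta>0\qquad\text{for all }t .$$

By Lévy's zero–one law, this event has probability one. □

Combining the lemma with the mean bounds of Section 2 gives the main result.

THEOREM 11. *For each $d\ge2$ the exponent $D$ satisfies $d-1<D<d$. Let $\Omega\subset\mathbb R^d$ be a nonempty bounded open set whose boundary has upper box dimension less than $D$. Then, almost surely, the Hausdorff and box dimensions of $\mathcal R$ equal $D$, and*

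$$N_x=x^{-D+o(1)}\quad\text{as }x\downarrow0,\qquad\qquad v_n=n^{1-d/D+o(1)}\quad\text{as }n\to\infty,$$

$$|\Omega_t|=t^{D/d-1+o(1)},\qquad Z_t=t^{D/d+o(1)}\quad\text{as }t\to\infty .$$

PROOF. The bounds on $D$ are Lemmas 2 and 4. The sum $S_\alpha(\Omega)$ is finite for all $\alpha\in(D,d)$. Apply Lemma 3, Markov's inequality and the Borel–Cantelli lemma along powers of $2$. By monotonicity, we obtain the stated upper bounds on $N_x$, $|\Omega_t|$ and $Z_t$.

Let $\Gamma(y)$ be the number of cubes of a grid of side $y$ that meet $\mathcal R$. Such a cube meets $\partial\Omega$, or meets the sphere of a solid of radius at least $y$, or is filled up to a null set by solids of radius less than $y$. Hence, for some $s<D$ and small $y$,

$$\Gamma(y)\le y^{-s}+C\sum_b\min\big\{(r_b/y)^{d-1},(r_b/y)^d\big\}. \tag{9}$$

For each $\alpha\in(D,d)$ we have $N_x=O(x^{-\alpha})$, so the right side of (9) is $O(y^{-\alpha})$. Together with Lemma 10, this shows that both dimensions equal $D$ and that $\Gamma(y)=y^{-D+o(1)}$.

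For the lower bound on $N_x$, fix a small $\varepsilon>0$ and split the sum in (9) into three ranges.

- The solids with $r_b>y^{1-\varepsilon}$ contribute $O(y^{-\alpha+\varepsilon(\alpha-d+1)})$.
- Those with $r_b<y^{1+\varepsilon}$ contribute $O(y^{-\alpha+\varepsilon(d-\alpha)})$.
- The others contribute at most $y^{-\varepsilon(d-1)}N_{y^{1+\varepsilon}}$.

Since $d-1<D<d$, the first two contributions are negligible compared with $\Gamma(y)$ when $\alpha$ is close enough to $D$. So $N_{y^{1+\varepsilon}}\ge y^{-D+\varepsilon(d-1)+o(1)}$. As $\varepsilon$ is arbitrary, $N_x\ge x^{-D+o(1)}$.

Next put $x=t^{-(1+\varepsilon)/d}$. For large $t$ we have $N_x\ge2Z_t$, so at least half of the solids counted by $N_x$ are born after time $t$. Thus

$$|\Omega_t|\ge cx^dN_x=t^{-(1+\varepsilon)(d-D)/d+o(1)},$$

which gives the lower bound on $|\Omega_t|$.

The process $Z_t$ is a unit Poisson process run with the clock $\int_0^t|\Omega_u|\,du=t^{D/d+o(1)}$. This gives the asymptotics of $Z_t$. The $n$th solid is therefore born at time $n^{d/D+o(1)}$, and evaluating $|\Omega_t|$ at that time gives $v_n$. □

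**7. The induced partition.** Suppose that $\Omega$ is as in Theorem 11 and has unit volume. The volumes $P_j$ of the solids then sum to one, so they form a paintbox in the sense of [6]. Throw $n$ independent uniform points on the completed packing, and let $K_n$ be the number of solids that are hit.

COROLLARY 12. *Almost surely, $K_n=n^{D/d+o(1)}$.*

PROOF. Given the packing, the mean of $K_n$ is $\sum_j(1-(1-P_j)^n)$. This is within constant factors of $\sum_j\min(1,nP_j)$. By Theorem 11, $\#\{j:P_j\ge x\}=x^{-D/d+o(1)}$, so the sum is $n^{D/d+o(1)}$. For any fixed frequencies with infinitely many positive terms, Karlin's strong law [7] says that the ratio of $K_n$ to its mean tends to one a.s. □

For independent recursive splittings, the Malthusian exponent solves an explicit equation, and the normalized counts converge to multiples of a martingale limit [6]. We have not obtained either refinement for the packing. The value of $D$ is known only from simulation, and it remains open whether $x^DN_x$ converges to a positive random limit.
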